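\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\del}{\partial}
\newcommand{\Rhat}{\widehat{R_\p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Minimality criteria for cotorsion flat complexes]{A short proof of the minimality criteria\\ for complexes of cotorsion flat modules}
\author{Claude}
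\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thompson gave two criteria for minimality of a complex of cotorsion flat modules over a commutative noetherian ring. We deduce both, in full generality, from one elementary test for a map of flat modules to be a pure injection. The argument needs no structure theorem for cotorsion flat modules, no flat covers, and no derived category. We also give a proof in a few lines of his theorem that complexes built from covers, or from envelopes, are minimal.
\end{abstract}

\maketitle

\section*{Introduction}

For a complex of finitely generated free modules over a local ring, minimality is governed by one consequence of Nakayama's lemma: a map of such modules that is injective modulo the maximal ideal has a left inverse. This fact splits off a contractible summand when the reduced differential is nonzero, and it inverts homotopy equivalences when the reduced differential is zero. Our goal is to make the same argument work for cotorsion flat modules.

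Fix a commutative noetherian ring $R$. Following Avramov and Martsinkovsky \cite{AM02}, call a complex \emph{minimal} when all of its self homotopy equivalences are invertible. Thompson proved \cite[Theorem 3.5]{Tho19} that, for a complex $B$ of cotorsion flat $R$-modules, minimality is equivalent to each of the following statements:
\begin{itemize}
\item The differential of $R/\p\otimes_R\Hom_R(R_\p,\Lambda^\p B)$ vanishes for all primes $\p$;
\item For no prime $\p$ does $B$ have a degreewise split subcomplex $0\to\Rhat\xrightarrow{\cong}\Rhat\to0$.
\end{itemize}
Here $\Lambda^\p$ is $\p$-adic completion and $\Rhat=\Lambda^\p R_\p$. We reprove this as Theorem \ref{main}, with no restriction on $B$ or on the Krull dimension of $R$.

The two earlier proofs known to us both start from Enochs' classification \cite{Eno84} of cotorsion flat modules as products of completed free modules. Thompson inverts a map on each factor by a Mittag-Leffler argument and passes to the product by transfinite induction along a well ordering of $\Spec R$. He finds the split subcomplex by means of Xu's results \cite{Xu96} on flat covers. Nakamura and Thompson \cite[Theorem 2.3]{NT20} recover and refine the criteria by another route. They detect isomorphisms by cosupport, which rests on Neeman's theorem \cite{Nee92} that the residue fields generate the derived category. Their contractible summands come from a decomposition theorem proved by induction on dimension \cite[Theorem 1.9]{NT20}.

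We use none of these tools. In their place is a single statement, Lemma \ref{key}, about the functors
\[
D_\p(M)=\Hom_R(R_\p,M/\p M).
\]
It says that a map of flat modules is injective with flat cokernel as soon as every $D_\p$ takes it to an injection. If the source is cotorsion, the map therefore has a left inverse, and this settles both directions of the theorem, just as over a local ring. The lemma sharpens the known criterion in which injectivity is required on each whole fiber $\kappa(\p)\otimes_RM$; see Hashimoto \cite{Has08} and Hai, Nguyen, and dos Santos \cite[Corollary 5.6]{HNS24}. Its proof is the classical argument that an ideal maximal among counterexamples is prime. The added observation is that the kernel at this prime is divisible.

Section \ref{reducing} identifies $D_\p$ with the functor in Thompson's first criterion. This step is essentially known (see Remark \ref{credit}), and we include a short proof. Section \ref{criteria} contains the lemma and the theorem. In Section \ref{covers}, which uses neither, we shorten the proof of Thompson's other minimality theorem \cite[Theorem 4.1]{Tho19}.

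\section{Preliminaries}

All modules and maps are over the commutative noetherian ring $R$, and we set $\kappa(\p)=R_\p/\p R_\p$. This section lists the textbook facts that we use.

\subsection{Minimal complexes}\label{minimal}
Complexes are indexed cohomologically and may be unbounded. To prove that $B$ is minimal, it suffices to invert the chain maps homotopic to the identity, that is, the maps $1-\del\sigma-\sigma\del$ with $\sigma$ of degree $-1$. Indeed, if $\gamma$ has homotopy inverse $\delta$, then $\gamma\delta$ and $\delta\gamma$ have this form, and if both are invertible then so is $\gamma$.

\subsection{Flat and cotorsion modules}\label{cotorsion}
A module $F$ is flat if and only if $\Tor_1^R(R/\fa,F)=0$ for every ideal $\fa$. In particular, the quotient of a flat module by a pure submodule is flat. A module $C$ is \emph{cotorsion} when $\Ext^1_R(-,C)$ vanishes on flat modules, and \emph{cotorsion flat} when it is flat as well. By the long exact sequence of $\Ext$, maps into a cotorsion module $C$ extend along any injection with flat cokernel. In particular, an injection $C\to N$ with flat cokernel has a left inverse.

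\subsection{Character modules}\label{character}
The exact functor $(-)^+=\Hom_\Z(-,\Q/\Z)$ takes flat modules to injective modules and, as $R$ is noetherian, injective modules to flat modules. Moreover, $M\to M^{++}$ is always a pure injection. See \cite[3.2.9, 3.2.16, and 5.3.9]{EJ00}. Thus $M^{++}/M$ is flat when $M$ is, so by \ref{cotorsion} a cotorsion flat module $M$ is a direct summand of $M^{++}$; this is the argument of \cite[Lemma 3.2.3]{Xu96}.

For an ideal $\fa$ and a prime $\p$, there are isomorphisms, natural in the module $Y$,
\begin{equation}\label{duality}
Y^+/\fa Y^+\cong(0:_Y\fa)^+\qquad\text{and}\qquad \Hom_R(R_\p,Y^+)\cong(Y_\p)^+.
\end{equation}
The first is induced by restriction: apply $(-)^+$ to the exact sequence $0\to(0:_Y\fa)\to Y\to Y^r$ given by generators $a_1,\dots,a_r$ of $\fa$. The second is adjointness.

\subsection{Completions}\label{completion}
We write $\Lambda^\p M=\varprojlim_n M/\p^nM$. The ring $\Rhat=\Lambda^\p R_\p$ is noetherian and local, with maximal ideal $\p\Rhat$ and residue field $\kappa(\p)$. It is faithfully flat over $R_\p$, so it contains $R_\p$ as a pure submodule \cite[Theorems 7.5 and 8.14]{Mat89}. Hence $\Rhat$ and $\Rhat/R_\p$ are flat $R$-modules. If $E$ is the injective hull of $R/\p$, then $\Rhat\cong\Hom_R(E,E)$ by \cite[Theorem 3.7]{Mat58}. For flat $F$ this gives $\Ext^1_R(F,\Rhat)\cong\Hom_R(\Tor_1^R(F,E),E)=0$, so $\Rhat$ is cotorsion flat.

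\section{Reducing cotorsion flat modules at a prime}\label{reducing}

For a prime $\p$ and a module $M$, set
\[
D_\p(M)=\Hom_R(R_\p,M/\p M).
\]
This is an $R_\p$-module killed by $\p$, so $D_\p$ is an additive functor to $\kappa(\p)$-vector spaces. For flat $M$, one may think of $D_\p(M)$ as the largest divisible submodule of the torsion-free $R/\p$-module $M/\p M$.

\begin{example}\label{point}
The space $D_\p(\Rhat)=\Hom_R(R_\p,\kappa(\p))$ is one-dimensional, spanned by the residue map $\varepsilon\colon R_\p\to\kappa(\p)$. For every prime $\q\neq\p$ we have $D_\q(\Rhat)=0$. Indeed, set $T=\Rhat/\q\Rhat$. If $\q\not\subseteq\p$, then $T=0$. If $\q\subsetneq\p$, choose $s\in\p\setminus\q$. Since $s$ is a unit in $R_\q$, any map $R_\q\to T$ lands in $\bigcap_n s^nT$, which is zero by Krull's intersection theorem.
\end{example}

\begin{lem}\label{compare}
Let $M$ be a cotorsion flat module and $\p$ a prime. The canonical maps $M\to\Lambda^\p M\to M/\p M$ induce, naturally in $M$,
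\begin{enumerate}
\item a surjection $\Hom_R(R_\p,M)\to D_\p(M)$, and
\item an isomorphism $R/\p\otimes_R\Hom_R(R_\p,\Lambda^\p M)\to D_\p(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
Both maps are defined for all modules and are natural transformations of additive functors, so both assertions pass to direct summands. By \ref{character} we may assume $M=X^+$ for some module $X$. Set
\[
V=(0:_X\p)\qquad\text{and}\qquad W=\bigcup_n\,(0:_X\p^n).
\]
By \eqref{duality}, we have $M/\p M\cong V^+$ and $\Lambda^\p M\cong\varprojlim_n(0:_X\p^n)^+\cong W^+$, and the canonical maps become the restrictions $X^+\to W^+\to V^+$. Applying $\Hom_R(R_\p,-)$ turns them into the restrictions
\[
(X_\p)^+\longrightarrow(W_\p)^+\longrightarrow(V_\p)^+.
\]
These are surjective, which gives (1). As $\p$ is finitely generated, $V_\p=(0:_{W_\p}\p)$. So (2) is the first isomorphism in \eqref{duality}, with $Y=W_\p$ and $\fa=\p$.
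\end{proof}

\begin{rem}\label{credit}
Taking $Y=X_\p$ in the last step shows that $D_\p(M)$ is also naturally isomorphic to $\kappa(\p)\otimes_R\Hom_R(R_\p,M)$. This is the functor used in \cite{NT20}, and it goes back to Enochs and Xu \cite{EX97}. The fact that $R/\p\otimes_R-$ commutes with $\Hom_R(R_\p,-)$ on cotorsion flat modules appears in \cite[Section 2]{MW16} and \cite[Section 1]{NT20}. A computation by duality like the one above is in \cite[Section 4]{Zha26}, where the commutative case is credited to Puuska.
\end{rem}

\section{A splitting lemma and the minimality criteria}\label{criteria}

The next result is our substitute for Nakayama's lemma.

\begin{lem}\label{key}
Let $f\colon M\to N$ be a map of flat modules such that $D_\p(f)$ is injective for every prime $\p$. Then $f$ is injective and $\coker(f)$ is flat. In particular, if $M$ is cotorsion, then $f$ has a left inverse.
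\end{lem}

\begin{proof}
For an ideal $\fa$, let $K(\fa)$ be the kernel of the induced map $M/\fa M\to N/\fa N$. It suffices to show that $K(\fa)=0$ for all $\fa$. Indeed, $f$ is then injective by the case $\fa=0$, and flatness of $N$ gives $\Tor_1^R(R/\fa,\coker(f))\cong K(\fa)=0$. The remaining assertions follow from \ref{cotorsion}.

Suppose otherwise, and choose $\fa$ maximal with $K(\fa)\neq0$; it is a proper ideal. For $s\in R\setminus\fa$, the sequence
\[
0\to R/(\fa:s)\xrightarrow{\ s\ }R/\fa\to R/(\fa+sR)\to0
\]
is exact, and it stays exact when tensored with $M$ or with $N$. Taking kernels of the maps induced by $f$ yields an exact sequence
\[
0\to K(\fa:s)\xrightarrow{\ s\ }K(\fa)\to K(\fa+sR).
\]
The last term is zero by maximality, so $K(\fa:s)\cong K(\fa)\neq0$. Maximality now forces $(\fa:s)=\fa$, and the sequence says that $s$ acts bijectively on $K(\fa)$.

Since this holds for every $s\notin\fa$, the ideal $\fa$ is a prime $\p$, and $K(\p)$ is an $R_\p$-module. Left exactness of $\Hom_R(R_\p,-)$ gives
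\[
\ker D_\p(f)=\Hom_R(R_\p,K(\p))\cong K(\p)\neq0,
\]
contrary to the hypothesis.
\end{proof}

\begin{thm}[Thompson {\cite[Theorem 3.5]{Tho19}}]\label{main}
For a complex $B$ of cotorsion flat modules over a commutative noetherian ring $R$, these three statements are equivalent:
\begin{enumerate}
\item $B$ is minimal;
\item The differential of $R/\p\otimes_R\Hom_R(R_\p,\Lambda^\p B)$ is zero for all $\p\in\Spec R$;
\item For no $\p\in\Spec R$ does $B$ have a subcomplex
\[
\cdots\to0\to\Rhat\xrightarrow{\cong}\Rhat\to0\to\cdots
\]
whose terms are direct summands of the corresponding terms of $B$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{compare}(2), statement (2) says that $D_\p(\del^i)=0$ for all $\p$ and $i$.

$(1)\Rightarrow(3)$: Suppose $A$ is such a subcomplex, in degrees $i$ and $i+1$. Follow a projection $B^{i+1}\to A^{i+1}$ by the inverse of $A^i\to A^{i+1}$ to get a map $\sigma\colon B^{i+1}\to B^i$ with $\sigma\del^i(a)=a$ for $a\in A^i$. Extend $\sigma$ by zero in the other degrees. The chain map $1-\del\sigma-\sigma\del$ is homotopic to the identity and kills $A^i\neq0$, so $B$ is not minimal.

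$(3)\Rightarrow(2)$: Suppose $D_\p(\del^i)(u)\neq0$ for some $u\in D_\p(B^i)$. By Lemma \ref{compare}(1), $u$ lifts to a map $R_\p\to B^i$. Since $\Rhat/R_\p$ is flat and $B^i$ is cotorsion, the lift extends to a map $\alpha\colon\Rhat\to B^i$. In the notation of Example \ref{point} we have $D_\p(\alpha)(\varepsilon)=u$, so $D_\p(\del^i\alpha)(\varepsilon)\neq0$. By that example, $D_\q(\del^i\alpha)$ is injective for every prime $\q$.

As $\Rhat$ is cotorsion flat, Lemma \ref{key} provides a left inverse $\rho$ of $\del^i\alpha$, and then $\rho\del^i$ is a left inverse of $\alpha$. Thus the images of $\alpha$ and $\del^i\alpha$ are direct summands isomorphic to $\Rhat$. The differential maps the first isomorphically onto the second and kills the second, so they form a subcomplex that (3) excludes.

$(2)\Rightarrow(1)$: Let $\gamma=1-\del\sigma-\sigma\del$, with $\sigma$ of degree $-1$, and fix $i$. Each $D_\p$ is additive and kills $\del$, so $D_\p(\gamma^i)=1$. By Lemma \ref{key} there is a map $\rho\colon B^i\to B^i$ with $\rho\gamma^i=1$. This equation shows that $\rho$ is surjective and that $D_\p(\rho)=1$ for all $\p$. By Lemma \ref{key} again, $\rho$ is injective. Hence $\rho$ is an isomorphism, and so is $\gamma^i=\rho^{-1}$. By \ref{minimal}, $B$ is minimal.
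\end{proof}

\section{Complexes built from covers or envelopes}\label{covers}

Let $\cA$ be an isomorphism-closed class of modules. We need only the following part of the definitions of covers and envelopes. If $\pi\colon X\to M$ is an $\cA$-cover, then each endomorphism $g$ of $X$ with $\pi g=\pi$ is invertible. If $\iota\colon M\to X$ is an $\cA$-envelope, then each endomorphism $g$ of $X$ with $g\iota=\iota$ is invertible.

The original proof of the next theorem treats complexes bounded on one side by induction on the degree, and then truncates. A factorization replaces both steps.

\begin{thm}[Thompson {\cite[Theorem 4.1]{Tho19}}]
A complex $A$ with terms in $\cA$ is minimal in each of these cases:
\begin{enumerate}
\item Every projection $A^i\to\coker(\del^{i-1})$ is an $\cA$-cover;
\item Every inclusion $\ker(\del^i)\to A^i$ is an $\cA$-envelope.
\end{enumerate}
\end{thm}

\begin{proof}
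Let $\sigma\colon A\to A$ have degree $-1$. Since $\del^2=0$, there is an equality of graded maps
\[
1-\del\sigma-\sigma\del=(1-\sigma\del)(1-\del\sigma).
\]
In case (1) the factor $1-\del\sigma$ is invertible, because it induces the identity on each $\coker(\del^{i-1})$. In case (2) the factor $1-\sigma\del$ is invertible, because it restricts to the identity on each $\ker(\del^i)$. In either case the other factor is invertible too, by the identity known as Jacobson's lemma: if $1-ab$ has inverse $c$, then $1-ba$ has inverse $1+bca$. By \ref{minimal}, $A$ is minimal.
\end{proof}

\end{document}
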